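\documentclass[aps,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage[utf8]{inputenc}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Comment on the Bub--Grangier exchange: a sharp threshold for sectorization at finite $N$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a recent Comment \cite{grangier} Philippe Grangier argues that a large measuring device behaves like its sectorized infinite limit, up to exponentially small terms. Jeffrey Bub \cite{bub} holds that for every finite size $N$ some experiment can still display interference. Here we locate the boundary between these two statements. We allow any experiment, and count only its interactions with single constituents of the device. For arbitrary states, we show that interference is out of reach if and only if a finite-size version of a tail observable separates the branches. For any two ergodic states of a quantum lattice system, the optimal fringe visibility jumps from 0 to 1 at $wN/2$ interactions, where $w$ is their quantum Wasserstein distance per site. For product states, pure or mixed, we determine the optimal visibility up to a shift $O(\sqrt N)$ in the number of interactions. This gives the exact decay exponent below the threshold.
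\end{abstract}

\maketitle

\section{Introduction: two open points and proposed answers.}

Grangier's reply \cite{grangier} to Bub \cite{bub} defends the use of von Neumann's infinite tensor products \cite{JvN39} to describe a macroscopic context \cite{MP}. Its quantitative claim is that, in specific measurement models, interference between distinct outcomes is exponentially small in the number $N$ of constituents. Two points are left open.
\\

The first point is which experiments the claim covers. Hepp \cite{Hepp} showed that interference disappears for fixed local observables, and Bell \cite{Bell} answered that growing observables restore it. Recently Lesniewski \cite{Les} graded von Neumann's sectors by the decay rate of the overlap of product vectors. Effective sizes of superpositions have been defined through decoherence and distillation \cite{DSC}, or by counting single-particle operations \cite{MAD}. The action of few-body operators on macroscopic superpositions is constrained in \cite{KAAV}, and \cite{AAS} shows that detecting interference is as hard as exchanging the branches. We ask for the best visibility obtainable with given resources, with upper and lower bounds that match.
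\\

The second point is what happens beyond specific models, in particular for interacting or thermal contexts. We find that the answer is governed by the quantum Wasserstein distance \cite{DMTL,DT}, which is known to give lower bounds on circuit costs \cite{Li}. The closest earlier work is the quantum adversary theory of Belovs and Yolcu \cite{BY}, extended to control problems by Yolcu \cite{Yolcu}. It gives a lower bound on the number of steps of a state conversion, and an algorithm with error $\varepsilon$ that exceeds this bound by a factor $\varepsilon^{-2}$. Theorem 1 below combines their algorithm with a convex duality. Our main results are Theorem 2, which removes the factor altogether for all ergodic states, and Theorem 3, which also controls exponentially small visibilities. To our knowledge neither was known.
\\

We paraphrase below in italics four claims made in the exchange, and comment on each of them. All proofs are in the Appendix.

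\section{Commented claims from the exchange}

\subsection{Some experiment shows the fringes - but which one?}

{\it However large the finite device, an interference experiment remains possible in principle \cite{bub}.}
\\

Comment: This is true, so we need to measure the effort involved. Let the context consist of $N$ finite-dimensional sites, $\cH=\bigotimes_{i=1}^N\cH_i$. Everything else (environment, probing particles, a quantum computer) is described by a space $\cE$ of arbitrarily large finite dimension. After a qubit has been measured, the state is
\beq
\big(|0\rangle\,\psi_0+e^{i\vartheta}|1\rangle\,\psi_1\big)/\sqrt2 ,
\eeq
where the unit vectors $\psi_0,\psi_1\in\cH\otimes\cE$ have reduced states $\rho_0,\rho_1$ on $\cH$.

All unitaries on $\cE$ are free. A {\bf probe} is a unitary of the form
\beq
Q=1\oplus U_1\oplus\dots\oplus U_N ,\qquad \cE=\cE_0\oplus\cE_1\oplus\dots\oplus\cE_N ,
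\eeq
where $U_i$ is any unitary on $\cH_i\otimes\cE_i$, extended by the identity on the other sites. It describes for instance one photon scattered once, by a site that may be addressed in superposition. Each probe may use its own decomposition and unitaries. We define
\beq
V_k=\sup\big\{\,|\langle\psi_1|G|\psi_0\rangle| \;:\; G \text{ is a product of free unitaries and at most $k$ probes}\,\big\}.
\eeq
This number depends only on $\rho_0,\rho_1$, because purifications differ by free unitaries. In particular $V_0$ is their (root) fidelity.

{\bf The optimal fringe visibility with $T$ probes is $V_{2T}$.} Indeed, count the qubit as a part of $\cE$ and defer all intermediate measurements. An experiment then applies some $G$ with $T$ probes and reads an observable $-1\le O\le1$ on $\cE$. The amplitude of its oscillation in $\vartheta$ is the modulus of the matrix element of $G^\dagger OG$ between the branches. This is at most $V_{2T}$, since $O$ is an average of free unitaries. Conversely, write a unitary with $2T$ probes as $G_1^\dagger G_0$, with $T$ probes in each factor. Apply $G_0$ or $G_1$ conditionally on the qubit, which takes $T$ probes, and measure $\sigma_x$ on the qubit.

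\subsection{A tail observable before infinity}

{\it Sectors are labelled by tail observables, and a large finite system has approximate versions of them \cite{grangier}.}
\\

Comment: This can be turned into an equivalence, valid for all states. Following \cite{DMTL}, the Lipschitz constant $\|A\|_L$ of an observable on $\cH$ is the least $\ell$ such that, for each $i$, $A$ is within $\ell/2$ in norm of an observable acting trivially on site $i$. The quantum Wasserstein distance has two expressions, which are equal by Proposition 8 of \cite{DMTL}:
\beq\label{W}
W=\max_{\|A\|_L\le1}\Tr A(\rho_1-\rho_0)
=\min\Big\{\frac12\sum_{i=1}^N\|\Delta_i\|_1:\ \rho_0-\rho_1=\sum_{i=1}^N\Delta_i,\ \ \Delta_i=\Delta_i^\dagger,\ \ \Tr_i\Delta_i=0\Big\}.
\eeq
Consider now pointers with values in $[0,1]$ that no single site can move by more than $1/K$. The best separation of the branches by such a pointer is
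\beq
S_K=\max\big\{\Tr A(\rho_1-\rho_0):\ 0\le A\le1,\ \|A\|_L\le 1/K\big\}\ \le\ W/K .
\eeq

\noindent{\bf Theorem 1.} {\it For all $\rho_0,\rho_1$, all integers $k\ge0$ and all $K>0$,}
\beq\label{T1}
\frac{1-S_{k+1}}{1+S_{k+1}}\ \le\ V_k\ \le\ \sqrt{1-(S_K-k/K)_+^2}\; ,
\eeq
{\it where $x_+=\max(x,0)$. Consequently, for any sequence of pairs of states and any integers $k_N\ge1$, the following are equivalent as $N\to\infty$:}

(i) {\it $V_{Ck_N}\to0$ for every integer $C\ge1$;}

(ii) {\it there are observables $0\le A_N\le1$ with $\Tr\rho_0A_N\to0$, $\Tr\rho_1A_N\to1$ and $k_N\|A_N\|_L\to0$.}
\\

The $A_N$ in (ii) asymptotically commute with each local observable, as a tail observable should. The upper bound in (\ref{T1}) is a relation between visibility and which-way information, in the spirit of \cite{Englert}. The lower bound says that a robust pointer is the {\bf only} possible obstacle to seeing fringes. It also gives, for all states,
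\beq\label{never}
V_k\ge\frac{k+1-W}{k+1+W}.
\eeq
Since $W\le N$, the visibility is never exponentially small in $N$ once $k\ge W$.

\subsection{Where is the cut?}

{\it The cut between system and context has no absolute position, and can be placed only once a measurement scheme is given \cite{grangier}.}
\\

Comment: Two numbers are enough to place it, namely the number of available probes and one distance between the macrostates. Let $\omega_0,\omega_1$ be translation-invariant states of a quantum spin system on $\mathbb Z^d$. Let $\rho_0,\rho_1$ be their restrictions to the cube $\Lambda=[-a,a)^d$, which has $N$ sites. De Palma and Trevisan \cite{DT} proved that $w=\lim_{N\to\infty}W/N$ exists, and is positive whenever $\omega_0\ne\omega_1$.

We assume that both states are ergodic. This means that the variance of the spatial average of every local observable tends to zero, and it is equivalent to extremality among invariant states \cite{BR}. It holds for all translation-invariant pure thermodynamic phases, whatever the type of their von Neumann algebras. No rate of decay of correlations is required.
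\\

\noindent{\bf Theorem 2.} {\it Let $\omega_0,\omega_1$ be ergodic, and let $k/N\to\kappa<\infty$ as $N\to\infty$. Then}
\beq
V_k\to0\quad\text{if }\kappa<w,\qquad\qquad V_k\to1\quad\text{if }\kappa>w .
\eeq

So, against an experimenter who has $T$ probes, a context is large enough {\bf when $N$ exceeds $2T/w$}, to leading order. Above this size every strategy fails, and below it some strategy restores almost full contrast. This also gives an exact operational meaning to $w$.

As an interacting example, take the minus and plus phases of an Ising ferromagnet, with spontaneous magnetization $m^*$. They are ergodic, and the second stochastically dominates the first \cite{FV}. The number of up spins has Lipschitz constant 1, so $W\ge Nm^*$. A monotone coupling turns one phase into the other with $Nm^*$ single flips on average, so $W\le Nm^*$. The threshold is therefore $T=Nm^*/2$.

\subsection{Exponentially small - or not}

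{\it At finite $N$ the interference terms between outcomes decay exponentially with $N$ \cite{grangier}.}
\\

Comment: This needs an assumption, even below the threshold. On a chain, let $\omega_0$ be the all-zero configuration. Let $\omega_1$ place ones according to a stationary renewal process whose gaps exceed $n$ with probability $(n+1)^{-2}$. Both states are ergodic. Under $\omega_1$ a window of $N$ sites is empty with probability of order $1/N$, so already $V_0$ is of order $N^{-1/2}$. On the other hand, Eq.~(\ref{tails}) below gives exponential decay for all $\kappa<w$ whenever deviations of spatial averages are exponentially unlikely in both states.

In the setting of tensor products we can be much more precise. Let $\rho_\alpha=\bigotimes_i\rho_{\alpha,i}$ for $\alpha=0,1$, where the factors may be mixed and may vary from site to site. Put $\delta_i=\frac12\|\rho_{0,i}-\rho_{1,i}\|_1$, so that $W=\sum_i\delta_i$ \cite{DMTL}. Define
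\beq\label{ZB}
Z_i(s)=\min_{0\le h\le1}\sqrt{\Tr(\rho_{0,i}\,e^{2sh})\;\Tr(\rho_{1,i}\,e^{-2sh})},\qquad
B(k)=\inf_{s\ge0}\ e^{sk}\prod_{i=1}^NZ_i(s),
\eeq
where $h$ acts on site $i$. The quantity $Z_i$ is a constrained form of Alberti's variational formula for the fidelity \cite{Alberti}.
\\

\noindent{\bf Theorem 3.} {\it For every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$, independent of $N$, of the site dimensions and of the states, such that for all product states and all integers $k\ge0$,}
\beq\label{T3}
V_k\le B(k),\qquad\qquad V_{k'}\ge(1-\varepsilon)\,B(k)\quad\text{whenever }k'\ge k+C_\varepsilon\sqrt N .
\eeq
{\it Moreover $B(k)\le e^{-(W-k)^2/2N}$ for $k\le W$, and $B(k)=1$ for $k\ge W$. If both states of site $i$ are pure, then}
\beq\label{pure}
Z_i(s)=\cosh s-\delta_i\sinh s\quad\text{for }\tanh s\le\delta_i,\qquad Z_i(s)=\sqrt{1-\delta_i^2}\quad\text{otherwise.}
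\eeq

The error in (\ref{T3}) is relative, so the statement remains informative when $B(k)$ is exponentially small. For pure sites with $\delta_i=\delta<1$, and $k=\lfloor\kappa N\rfloor$ with fixed $0<\kappa\le\delta$, it gives the exact exponent
\beq\label{rate}
-\frac1N\ln V_k=\frac{1+\kappa}2\,\ln\frac{1+\kappa}{1+\delta}+\frac{1-\kappa}2\,\ln\frac{1-\kappa}{1-\delta}+O(N^{-1/2}).
\eeq
As $\kappa\to0$ we recover the exponent of the usual overlap $(1-\delta^2)^{N/2}$, and the exponent vanishes at $\kappa=\delta$.

Note that the threshold is set by $\sum_i\delta_i$. In contrast, von Neumann's criterion for weak equivalence \cite{JvN39}, the gauge-invariant exponent of \cite{Les} and the effective sizes of \cite{DSC,MAD} are governed by $\sum_i\delta_i^2$. A record made of many faint marks is thus harder to erase than these quantities suggest, by a factor of order $1/\delta$.

\section{Concluding remarks}

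Grangier's sectorized description and Bub's interference experiment each have a domain of validity, and for ergodic contexts the two domains meet at $T=wN/2$. For product contexts the transition has width at most of order $\sqrt N$, and the decay below it is given by (\ref{ZB}).

The scope of these statements is set by the model. The upper bounds on $V_k$ hold a fortiori for an experimenter who has lost part of the environment. The matching strategies need control of whatever purifies the context, and we do not claim that their free unitaries are easy to implement. We have not included an interacting evolution of the context between probes. Finally, nothing here explains why one outcome occurs rather than another, so the ontological disagreement between the two authors remains.

\appendix
\section{Proofs, by way of a feedback loop}

This appendix constructs the optimal strategies and proves the bounds. The loop of the first subsection is the catalytic algorithm of \cite{BY,Yolcu}, called a transducer in \cite{BJY}. We study it through its transfer function, a standard tool of linear systems theory. The exponential weights follow the idea of Chernoff bounds and of the multiplicative adversary method \cite{Spalek}. The new step is to apply these weights to the transfer function of an optimal loop. This forces the loop to act as a pure delay, and the delay is the number of probes needed.

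\subsection{How to build a loop}

A {\bf loop} consists of an auxiliary space $\cL$, a probe $Q$ on $\cH\otimes\cL$, and a unitary $R$ on $\cE\oplus\cL$.
\\

\noindent{\bf Lemma 1.} {\it Let $0<t\le1$, and let positive operators on $\cH$ satisfy}
\beq
\alpha+t^2\sum_{i=1}^N\sigma_i'=\beta+\sum_{i=1}^N\sigma_i,\qquad \Tr_i\sigma_i=\Tr_i\sigma_i' .
\eeq
{\it Let $a,b\in\cH\otimes\cE$ purify $\alpha,\beta$. Then there are a loop and a vector $v$, with $\|v\|^2=\sum_i\Tr\sigma_i$, such that}
\beq\label{loop}
R\,(a\oplus tQv)=b\oplus v .
\eeq

{\it Proof.} Choose purifications $v_i,v_i'\in\cH\otimes\cL_i$ of $\sigma_i,\sigma_i'$. They have the same reduced operator on the sites other than $i$, so $v_i'=U_iv_i$ for a unitary $U_i$ on $\cH_i\otimes\cL_i$. Put $\cL=\bigoplus\cL_i$, $Q=\bigoplus U_i$ and $v=\bigoplus v_i$. The vectors $a\oplus tQv$ and $b\oplus v$ have the same reduced operator on $\cH$, so they differ by a unitary on $\cE\oplus\cL$. \hfill$\square$
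\\

Write $R$ in blocks $R_{11},R_{12},R_{21},R_{22}$. For any loop, any $a$ and any complex $|t|<1$, Eq.~(\ref{loop}) has a unique solution $(b,v)$. It satisfies $b=F(t)a$, with the transfer function
\beq
F(t)=R_{11}+tR_{12}Q\,(1-tR_{22}Q)^{-1}R_{21}=\sum_{j\ge0}F_j\,t^j .
\eeq
Taking norms in (\ref{loop}) gives $\|F(t)\|\le1$. We call $g(t)=\langle\psi_1|F(t)|\psi_0\rangle=\sum_jg_jt^j$ the amplitude of the loop, and set $F_j=0$, $g_j=0$ for $j<0$. A product of two transfer functions is again one: take $\cL^{(1)}\oplus\cL^{(2)}$, the single probe $Q^{(1)}\oplus Q^{(2)}$, and $R=R^{(2)}R^{(1)}$.

To {\bf run} a loop with $k$ probes, take the direct sum of $\cL$ and of $k+1$ copies of $\cE$. For $n=0,\dots,k$ apply $R$ to copy $n$ and $\cL$, and apply $Q$ to $\cL$ between consecutive steps. The block of the resulting unitary from copy $l$ to copy $n$ is $F_{n-l}$. For a unit vector $(q_l)$, the vector $\bigoplus_lq_l\psi_\alpha$ still purifies $\rho_\alpha$. Hence, for all real sequences $p,q$,
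\beq\label{toep}
\Big|\sum_{n,l=0}^kp_n\,g_{n-l}\,q_l\Big|\le V_k\,\|p\|_2\,\|q\|_2 .
\eeq

\subsection{Arbitrary states: proof of Theorem 1}

Each $U_i$ commutes with the observables on $\cH$ that act trivially on site $i$. Thus $\|[A,Q]\|\le\|A\|_L$ for a probe, and $\|[A,G]\|\le k\|A\|_L$ if $G$ uses $k$ probes. For $A$ optimal in $S_K$, its expectations in $\psi_1$ and $G\psi_0$ differ by at least $S_K-k/K$. This difference is at most the trace distance $(1-|\langle\psi_1|G|\psi_0\rangle|^2)^{1/2}$, which proves the upper bound.

For the lower bound let $K=k+1$. After shifting $A$ by $1/2$, $S_K$ is the support function of an intersection of $N+1$ symmetric closed convex neighborhoods of zero. These are the ball $\|A\|\le1/2$ and, for each site, the set defined by the Lipschitz condition at that site. Such a support function is the infimal convolution of the individual ones, and the infimum is attained (\cite{Rock}, Corollary 16.4.1). Therefore
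\beq
S_K=\frac12\|\Delta_0\|_1+\frac1{2K}\sum_{i=1}^N\|\Delta_i\|_1
\eeq
for some Hermitian $\Delta_0,\dots,\Delta_N$ with sum $\rho_0-\rho_1$ and $\Tr_i\Delta_i=0$ for $i\ge1$. All of them are traceless. Splitting $\Delta_i=\sigma_i-\sigma_i'$ into positive and negative parts gives $\Tr\sigma_i=\Tr\sigma_i'=\frac12\|\Delta_i\|_1$.

Apply Lemma 1 with $t=1$, $a=\psi_0\oplus a'$ and $b=\psi_1\oplus b'$, where $a',b'$ purify $\sigma_0',\sigma_0$ in an extra summand of $\cE$. By (\ref{loop}), the run $G$ with $k$ probes sends $a^{\oplus K}\oplus Qv$ to $b^{\oplus K}\oplus v$. Dividing by $\sqrt K$, we get
\beq
G(\tilde\psi_0+\xi_0)=\tilde\psi_1+\xi_1,\qquad \xi_\alpha\perp\tilde\psi_\alpha,\qquad \|\xi_\alpha\|^2=\Tr\sigma_0+\|v\|^2/K=S_K,
\eeq
where $\tilde\psi_\alpha=K^{-1/2}\psi_\alpha^{\oplus K}$ purifies $\rho_\alpha$. The angle between $G\tilde\psi_0$ and $\tilde\psi_1$ is thus at most $2\arctan\sqrt{S_K}$, whose cosine is $(1-S_K)/(1+S_K)$.

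The upper bound shows that (ii) implies (i). If (i) holds, the lower bound gives $S_{Ck_N+1}\to1$ for each $C$. The same is then true along some sequence $C_N\to\infty$, and the corresponding optimal observables satisfy (ii). \hfill$\square$

\subsection{Three tools: weights, rigidity, and delays}

For an observable $M$ on $\cH$, put $Y(s)=\|e^{sM}\psi_0\|\,\|e^{-sM}\psi_1\|$.
\\

\noindent{\bf Lemma 2.} {\it Suppose that $\|e^{sM}Qe^{-sM}\|\le e^\gamma$ for all probes, with $\gamma>0$. Then $\|e^{sM}Ge^{-sM}\|\le e^{k\gamma}$ if $G$ uses $k$ probes, and $V_k\le e^{k\gamma}Y(s)$. Moreover, every loop amplitude satisfies $|g(t)|\le Y(s)$ for $|t|\le e^{-\gamma}$.}

{\it Proof.} The first two claims hold because $M$ commutes with free unitaries. For the last one, multiply (\ref{loop}) by $e^{sM}$ and take norms:
\[
\|e^{sM}a\|^2-\|e^{sM}b\|^2=\|e^{sM}v\|^2-|t|^2\|e^{sM}Qv\|^2\ge0 .
\]
With $a=\psi_0$, apply the Cauchy--Schwarz inequality to $g(t)=\langle e^{-sM}\psi_1|e^{sM}b\rangle$. \hfill$\square$
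\\

\noindent{\bf Lemma 3.} {\it Let $\chi$ be analytic with $|\chi|\le1$ in the disc $|z-r|<r$. Suppose that $1-\re\chi(x)\le\nu x+o(x)$ as $x\downarrow0$. Then, in this disc,}
\beq
|1-\chi(z)|^2\le4r\nu\;\frac{r+|z-r|}{r-|z-r|}.
\eeq

{\it Proof.} This is a form of the classical lemmas of Julia and Hopf. The function $u=1-\re\chi$ is harmonic and nonnegative. Harnack's inequality gives $u(r)\le u(x)(2r-x)/x$ for $0<x<r$, hence $u(r)\le2r\nu$. Apply Harnack's inequality again at $z$, and use $|1-\chi|^2\le2u$. \hfill$\square$
\\

The last tool says that a loop which acts as a delay by $m$ steps needs little more than $m$ probes.
\\

\noindent{\bf Lemma 4.} {\it Let $g$ be a loop amplitude, let $s\ge0$ and $Z>0$, and let $m\ge0$ and $D\ge1$ be integers. Put}
\beq
\varphi(z)=Z^{-1}e^{mz/D}\,g(e^{-s-z/D}),\qquad I=\int_{\mathbb R}\frac{|\varphi(1+i\tau)-1|^2}{1+\tau^2}\,d\tau .
\eeq
{\it Then $V_{m+D}\ge Z\,e^{s(m-D)}\,(1-C_0\sqrt I)$, where $C_0$ is an absolute constant.}

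{\it Proof.} Let $q_l=D^{-1/2}$ for $0\le l<D$, and $q_l=0$ otherwise. Put
\[
p_n=q_{n-m},\qquad y_n=Z^{-1}\sum_le^{-s(n-l)}g_{n-l}\,q_l .
\]
At $t=e^{-z/D}$ we have
\[
\sum_n(y_n-p_n)\,t^n=t^m\,\hat q(t)\,\big(\varphi(z)-1\big),\qquad \hat q(t)=D^{-1/2}\,\frac{1-e^{-z}}{1-e^{-z/D}} .
\]
For $z=1+i\tau$ with $|\tau|\le\pi D$, $|\hat q(t)|^2$ is at most an absolute constant times $D/(1+\tau^2)$. Parseval's identity on the circle $|t|=e^{-1/D}$ then gives
\[
\sum_{n\le m+D}|y_n-p_n|^2\le e^2\sum_ne^{-2(n-m)/D}|y_n-p_n|^2
=e^2\int_{-\pi D}^{\pi D}|\hat q|^2\,|\varphi-1|^2\,\frac{d\tau}{2\pi D}\le C_0^2\,I .
\]
Since $p$ is a unit vector supported in $[m,m+D]$, it follows that $|\sum_np_ny_n|\ge1-C_0\sqrt I$. On the other hand, (\ref{toep}) applied to the sequences $p_ne^{-sn}$ and $q_le^{sl}$ gives $|\sum_np_ny_n|\le Z^{-1}V_{m+D}\,e^{-sm}e^{sD}$. \hfill$\square$

\subsection{Ergodic contexts: proof of Theorem 2}

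If $w=0$ the states coincide and $V_k=1$, so we assume $w>0$.
\\

{\bf A pointer.} By (\ref{W}) and the definition of $w$, there are a fixed cube $\Omega$ and an observable $h$ on it with
\[
\|h\|_L\le1/|\Omega|,\qquad \omega_0(h)=0,\qquad \omega_1(h)=w',
\]
where $w'>0$ is as close to $w$ as we wish. Let $M$ be the sum of the translates of $h$ whose cubes lie in $\Lambda$. Each site belongs to at most $|\Omega|$ of them, so $\|M\|_L\le1$. The observable $M/N$ is bounded by $\|h\|$. By ergodicity it converges in probability to $0$ in $\psi_0$, and to $w'$ in $\psi_1$.

We now use the standard count of nested commutators \cite{BR}. After $j$ commutators with translates of $h$, a term starting from $U_i$ is supported on at most $(j+1)|\Omega|$ sites. It therefore meets at most $(j+1)|\Omega|^2$ translates. Hence $\|{\rm ad}_M^n(Q)\|\le n!\,c^n$ for every probe, with $c=2\|h\|\,|\Omega|^2$. For $n=1$ we have the better bound $\|[M,Q]\|\le1$. Summing the exponential series,
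\beq\label{gamma}
\|e^{sM}Qe^{-sM}\|\le e^{\gamma(s)},\qquad\gamma(s)=s+2c^2s^2,\qquad 0<s\le\frac1{2c} .
\eeq

{\bf Below the threshold.} Let $\kappa<w$. Choose $w'$ and $\eta>0$ with $\kappa<w'-2\eta$. Let $P_0$ and $P_1$ be the spectral projections on $M\le\eta N$ and $M\ge(w'-\eta)N$. Writing $P_1GP_0=(P_1e^{-sM})(e^{sM}Ge^{-sM})(e^{sM}P_0)$ and using Lemma 2, we get
\beq\label{tails}
V_k\le\|(1-P_0)\psi_0\|+\|(1-P_1)\psi_1\|+e^{k\gamma(s)-s(w'-2\eta)N}.
\eeq
The first two terms tend to zero. The third is exponentially small in $N$ for a small enough fixed $s$.
\\

{\bf Above the threshold.} Take an optimal decomposition in (\ref{W}), and split each $\Delta_i$ into positive and negative parts. Lemma 1 gives a loop with
\[
R(\psi_0\oplus Qv)=\psi_1\oplus v,\qquad\|v\|^2=W .
\]
For $0<t<1$ the same loop satisfies $R(\psi_0\oplus tQv_t)=F(t)\psi_0\oplus v_t$ for some $v_t$. Taking the inner product of these two relations, and then the norm of the second, we find
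\[
1-g(t)=(1-t)\langle v|v_t\rangle,\qquad (1-t^2)\|v_t\|^2=1-\|F(t)\psi_0\|^2\le1-|g(t)|^2\le2\,|1-g(t)| .
\]
The Cauchy--Schwarz inequality now yields
\beq\label{julia}
|1-g(t)|\le2W\,\frac{1-t}{1+t}\le W\ln(1/t).
\eeq

The functions $f_N(z)=g(e^{-z/N})$ are analytic and bounded by 1 for $\re z>0$. Let $f$ be a locally uniform limit of a subsequence. By (\ref{julia}), $\re f(x)\ge1-wx$ for $x>0$.

Next fix $z$ and $0<x<\re z$. For large $N$ we have $\gamma(x/N)\le\re z/N$. Lemma 2 and (\ref{gamma}) then give $|f_N(z)|\le Y(x/N)$, and $Y(x/N)\to e^{-w'x}$ by the convergence of $M/N$. The loop does not depend on $h$, so we may let $x\to\re z$ and $w'\to w$. It follows that $\chi(z)=e^{wz}f(z)$ is bounded by 1 in the half-plane.

We also have $1-\re\chi(x)\le1-e^{wx}(1-wx)=O(x^2)$. Lemma 3 with $\nu=0$ forces $\chi=1$. By Montel's theorem the whole sequence converges:
\beq
g(e^{-z/N})\to e^{-wz}\qquad\text{locally uniformly for }\re z>0 .
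\eeq
For $\kappa>w$, use Lemma 4 with $s=0$, $Z=1$, $m=\lceil wN\rceil$ and $D=k-m$. Since $D/N\to\kappa-w>0$, the function $\varphi(z)=e^{mz/D}f_N(Nz/D)$ tends to 1 pointwise on the line $\re z=1$, where it is uniformly bounded. So $I\to0$ by dominated convergence, and $V_k\to1$. \hfill$\square$

\subsection{Product contexts: proof of Theorem 3}

{\bf Upper bound.} Write $Z(s)=\prod_iZ_i(s)$. Let $M=\sum_ih_i$, with $0\le h_i\le1$ acting on site $i$. Then $e^{sM}U_ie^{-sM}=e^{sh_i}U_ie^{-sh_i}$ has norm at most $e^s$. So Lemma 2 applies with $\gamma=s$ for every $s>0$, and optimizing gives $V_k\le B(k)$.

The second derivative of $\ln Y$ is twice a sum of $2N$ variances of variables with values in $[0,1]$. Hence
\beq\label{second}
(\ln Y)''\le N .
\eeq
If $h_i$ projects on the positive part of $\rho_{1,i}-\rho_{0,i}$, then $(\ln Y)'(0)=-W$, so that $\ln Z(s)\le-Ws+Ns^2/2$. Jensen's inequality gives $\ln Z(s)\ge-Ws$. These two bounds prove the stated properties of $B$.
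\\

{\bf An optimal loop for each $s>0$.} Put $t=e^{-s}$. Consider one site, dropping its index, with purifications $\psi_0,\psi_1$ of its two states. Let $\cK$ be the convex cone of positive definite matrices whose extreme eigenvalues satisfy $t^2\lambda_{\max}\le\lambda_{\min}$. These are exactly the positive multiples of the matrices $e^{2sh}$ with $0\le h\le1$. Optimizing the multiple shows that the one-site quantity in (\ref{ZB}) equals
\beq\label{cone}
\min_{\Gamma\in\cK}\ \tfrac12\big(\Tr\rho_0\Gamma+\Tr\rho_1\Gamma^{-1}\big).
\eeq
Let $\Gamma$ be a minimizer, and put $\beta=\Gamma^{-1}\rho_1\Gamma^{-1}$. First-order optimality gives $\Tr(\rho_0-\beta)\Gamma'\ge0$ for all $\Gamma'\in\cK$, with equality for $\Gamma'=\Gamma$. In particular the two traces in (\ref{cone}) are equal.

Split $\rho_0-\beta=\sigma-t^2\sigma'$ into positive and negative parts. Choosing $\Gamma'$ equal to $t^2$ on the support of $\sigma$ and to 1 on its complement gives $\Tr\sigma\ge\Tr\sigma'$. Choosing $\Gamma'=\Gamma$ gives
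\[
0=\Tr\sigma\Gamma-t^2\Tr\sigma'\Gamma\ge\lambda_{\min}\,(\Tr\sigma-\Tr\sigma').
\]
So $\Tr\sigma=\Tr\sigma'$, and Lemma 1 applies to this site with $a=\psi_0$ and $b=\Gamma^{-1}\psi_1$. The amplitude of the resulting loop at $t$ is $\Tr\rho_1\Gamma^{-1}$, which is the minimum (\ref{cone}).

Now use product purifications for the $N$ sites. Tensor each one-site loop with the identity on the other factors, and multiply the transfer functions. We obtain a single loop with
\beq\label{attain}
g(e^{-s})=Z(s).
\eeq

{\bf This loop is a delay.} Choose the $h_i$ optimal at $s$, so that $Y(s)=Z(s)$, and put $\mu=-(\ln Y)'(s)$. For $0<s'<s$ the observables $(s'/s)h_i$ are admissible in (\ref{ZB}). Thus $Y(s')\ge Y(s)$, and $\mu\ge0$. For an integer $D\ge\sqrt N$ put $\lambda=N/D^2$ and
\[
\varphi_0(z)=Z(s)^{-1}e^{\mu z/D}\,g(e^{-s-z/D}).
\]
Lemma 2, (\ref{second}) and (\ref{attain}) give
\beq
\varphi_0(0)=1,\qquad|\varphi_0(z)|\le e^{\lambda(\re z)^2/2}\quad\text{for }\re z>-sD .
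\eeq
This bound holds in a full neighborhood of $0$, so $\varphi_0'(0)=0$. For any $r>0$, the function $\chi(z)=e^{-\lambda rz}\varphi_0(z)$ is bounded by 1 in the disc $|z-r|<r$, and it satisfies the hypothesis of Lemma 3 with $\nu=\lambda r$. Take $r=1+\tau^2$. We find that $|\varphi_0(1+i\tau)-1|$ is bounded by a function of $\lambda$ and $\tau$ alone, which tends to 0 with $\lambda$ for each $\tau$.

Let $m=\lceil\mu\rceil$. The function in Lemma 4 is $\varphi(z)=e^{(m-\mu)z/D}\varphi_0(z)$. It has the same property, because $1/D\le\sqrt\lambda$, and it is bounded by $e^{3/2}$ on $\re z=1$. By dominated convergence there is $\lambda_\varepsilon\in(0,1]$, depending only on $\varepsilon$, such that $C_0\sqrt I\le\varepsilon$ whenever $\lambda\le\lambda_\varepsilon$. Fix $D=\lceil\sqrt{N/\lambda_\varepsilon}\,\rceil$. Then, for every $s>0$,
\beq\label{delay}
V_{\lceil\mu\rceil+D}\ge(1-\varepsilon)\,Z(s)\,e^{s(\mu-D)} .
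\eeq

{\bf Choice of $s$.} We may assume $B(k)>0$, so that $B(k+D)>0$. For $0<\eta<1$, let $s$ minimize on $(0,\infty)$ the continuous function
\[
(k+D)\,s+\ln Z(s)+\eta\,(s+1/s).
\]
A minimizer exists, since the sum of the first two terms is at least $\ln B(k+D)$. As $\eta\to0$ the minimum tends to $\ln B(k+D)$, and therefore $\eta/s\to0$.

We have $Y\ge Z$, with equality at $s$. So $s$ also minimizes the smooth function obtained by replacing $Z$ with $Y$, and this gives $\mu=k+D+\eta-\eta/s^2$. In particular $\lceil\mu\rceil\le k+D+1$, and (\ref{delay}) yields
\[
V_{k+2D+1}\ge(1-\varepsilon)\,Z(s)\,e^{sk}\,e^{-\eta/s}\ge(1-\varepsilon)\,B(k)\,e^{-\eta/s}.
\]
Letting $\eta\to0$ proves (\ref{T3}), with $C_\varepsilon=3+2/\sqrt{\lambda_\varepsilon}$.

\subsection{The explicit case of pure sites}

Let $\Pi$ project on a plane containing the two state vectors of a site. Compression to this plane preserves the eigenvalue condition defining $\cK$, and on the plane $\Pi\Gamma^{-1}\Pi\ge(\Pi\Gamma\Pi)^{-1}$. So we may assume that the site is a qubit. Up to a multiple, we then have $\Gamma=\cosh u+\sinh u\;\vec n\cdot\vec\sigma$, with $0\le u\le s$ and $|\vec n|=1$.

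Take the Bloch vectors of $\rho_0,\rho_1$ to be $(\sqrt{1-\delta^2},\mp\delta,0)$. Then
\[
\Tr(\rho_0\Gamma)\,\Tr(\rho_1\Gamma^{-1})=(\cosh u-\delta\,n_2\sinh u)^2-(1-\delta^2)\,n_1^2\sinh^2u
\ \ge\ 1-\delta^2+(\delta\cosh u-n_2\sinh u)^2,
\]
with equality when $n_3=0$. The minimum over $n_2$ and $u$ is $1-\delta^2+(\delta\cosh s-\sinh s)_+^2$. This is the square of (\ref{pure}), and the proof of Theorem 3 is complete. \hfill$\square$
\\

For identical sites and $0\le\kappa\le\delta<1$, the infimum defining $B(\kappa N)$ is attained at $s={\rm artanh}\,\delta-{\rm artanh}\,\kappa$. Substituting, $-N^{-1}\ln B(\kappa N)$ equals the main term of (\ref{rate}). This term is smooth in $\kappa$, so the shift of order $\sqrt N$ in (\ref{T3}) changes it by $O(N^{-1/2})$, which proves (\ref{rate}).

\end{document}
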